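# Bose-Einstein condensation in low dimensional $SU_q(\nu)$ gases with two-body interactions

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the condensation of the $SU_q(\nu)$ boson gas, $q>1$, survives the addition of a two-body potential. This holds in the thermodynamic limit, at positive temperature, and in every dimension, including one and two. For integrable potentials made of a repulsive part and a part of positive type, the condensate fraction differs from its free value by at most a power of an explicit parameter $\delta$. This parameter is small at weak coupling. It is also small at high density for arbitrary coupling, if the system is one dimensional or the potential is of positive type. The heat capacity keeps its gap, up to a possible rounding on the scale $\sqrt\delta$. In two or more dimensions the dilute gas condenses for every repulsion of finite range, hard cores included.

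## 1 Introduction

A century after Einstein's prediction, it is still difficult to decide whether a homogeneous Bose gas condenses once its particles interact. For dilute hard spheres in three dimensions, a proof at positive temperature was announced only recently [1]. In one and two dimensions the ideal gas has no Bose-Einstein condensation (BEC) at positive temperature, and Hohenberg's argument [2] extends this conclusion to gases with pair forces.

Quantum group symmetry changes the situation. Ubriaco [3] found that the simplest $SU_q(2)$ invariant gas with $q>1$ condenses in one and two dimensions, with a gap in the heat capacity. The three dimensional case is treated in Reference [4]. Dai and Xie [5] obtained BEC in every dimension for a related ideal gas, in which only one level admits an unlimited number of particles. These calculations depend on the factorization of the partition function over momenta, which a pair potential destroys. Other studies [6, 7] use a deformation as a substitute for the interaction.

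The closest result for true pair forces is due to Lauwers, Verbeure and Zagrebnov [8]. They proved BEC, also in one and two dimensions, for ordinary bosons with a sufficiently large gap in the one-particle spectrum. We borrow their strategy of comparing with a solvable model by convexity.

In this paper we add a pair potential to the gas of Reference [3], with any number $\nu\geq1$ of species and in any dimension $D$. The potential is independent of the volume and is not truncated. It need not respect the quantum group symmetry, and the one-particle spectrum has no gap. We prove that the gas still condenses. To our knowledge this has not been shown before for a quantum group gas with pair forces. The condensation and the heat capacity gap of Reference [3] are the special case $\nu=2$, $D\le2$, with zero potential.

In Section 2 we define the model and obtain a lower bound on its free energy. In Section 3 we estimate the condensate fraction, the internal energy and the heat capacity for integrable potentials. In Section 4 we treat arbitrary repulsions of finite range.

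## 2 Partition function

We set $\hbar=2m=k_B=1$ and $\beta=1/T$. As in Reference [3], the lowest level has zero energy: we use a periodic box of side $L$ and volume $V=L^D$, with momenta $k\in(2\pi/L)\mathbb Z^D$.

For each $k$ there are $\nu$ quantum group bosons $\Phi_{i,k}$ [3, 9]. They can be written in terms of ordinary bosons $\phi_{i,k}$, with occupation numbers $N_{i,k}$, in such a way that

$$\overline\Phi_{i,k}\Phi_{i,k}=q^{2(N_{i+1,k}+\dots+N_{\nu,k})}\{N_{i,k}\},\qquad \{m\}=\frac{q^{2m}-1}{q^2-1}.$$

The sum over $i$ telescopes, and the invariant Hamiltonian is

$$K=\sum_k|k|^2\{n_k\},\qquad n_k=\sum_iN_{i,k}.\tag{1}$$

We fix $q>1$ and study $N$ bosons with the Hamiltonian

$$H=K+W,\qquad W=\sum_{j<l}v_L(x_j-x_l),\tag{2}$$

where $v_L$ is the periodization of an even potential $v$. The sum is understood in the sense of quadratic forms. At fixed $N$ the operator $K$ lies between two positive multiples of the usual kinetic energy, so the canonical Gibbs state exists for the potentials considered below. Its free energy, internal energy and entropy are $F$, $U$ and $S$.

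All limits are taken as $L\to\infty$ with $N/V\to\rho>0$. The condensate density $\rho_0$ denotes any limit point of $\langle n_0\rangle/V$, and $N'=N-n_0$ counts the excited particles. The letters $C,c$ denote positive constants which, until Section 4, depend only on $q,\nu,D$.

With the degeneracies $d_m=\binom{m+\nu-1}{m}$ we define

$$f(x,t)=\sum_{m\ge0}d_m\,e^{tm-x\{m\}},\qquad P(t)=\int\frac{d^Dy}{(2\pi)^D}\,\ln f(|y|^2,t).\tag{3}$$

We will need these functions for all real $t$, including fugacities $e^t>1$. A bar denotes the average over $m$ with the weights in $f$.

The ratio of the terms $m+1$ and $m$ in $f$ is at most $\nu\exp(t-xq^{2m})$. Let $\tau=\max(t,0)+\ln2\nu$, and let $M$ be the least nonnegative integer with $xq^{2M}\ge\tau$. The ratio never exceeds $e^\tau/2$, and it is at most $1/2$ for $m\geq M$. Hence $f\le(M+2)(e^\tau/2)^M$, and

$$\ln f\le\ln2+\tau M,\qquad \overline{m^j}\le C_j(1+M)^j,\qquad M\le1+\frac{\ln_+(\tau/x)}{\ln q^2}.\tag{4}$$

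When $\nu e^{t-x}\le1/2$, comparison with a geometric series gives, for $j\ge1$,

$$\ln f\le2\nu e^{t-x},\qquad \tfrac\nu2e^{t-x}\le\overline{m^j}\le C_je^{t-x}.\tag{5}$$

Thus $\ln f$ and its $t$ derivatives grow at most like powers of $|\ln x|$ as $x\to0$, and decay exponentially as $x\to\infty$, locally uniformly in $t$. It follows that $P$ is smooth and that the Riemann sums converge,

$$\frac1V\sum_{k\ne0}\partial_t^j\ln f(\beta|k|^2,t)\longrightarrow T^{D/2}P^{(j)}(t),\qquad j\geq0.\tag{6}$$

The derivatives $P'$ and $P''$ are the integrals of the mean and of the variance of $m$. Both are positive, and $P'$ increases from $0$ to $\infty$. We also have

$$P(t)\le C(1+t)^{1+D/2}\quad(t\ge0),\tag{7}$$

$$P'(t)\ge ce^t,\qquad P''(t)\le Ce^t\quad(t\le1).\tag{8}$$

Equation (7) follows by integrating (4) over $|y|^2\le\tau$ and (5) over the complement. Equation (8) follows from (5) for $t\le-\ln2\nu$, and by continuity on the remaining interval. The critical temperature of the free model is

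$$T_c=\left(\rho/P'(0)\right)^{2/D}.\tag{9}$$

Finally, the trace of $e^{-\beta K+tN'}$ over the $N$-particle space is at most $d_N\prod_{k\ne0}f(\beta|k|^2,t)$. By the Gibbs variational principle, every $N$-particle state of finite kinetic energy satisfies

$$\beta\langle K\rangle-S\ \ge\ t\langle N'\rangle-\sum_{k\ne0}\ln f(\beta|k|^2,t)-\ln d_N\tag{10}$$

for every real $t$, where $\ln d_N=O(\ln N)$. For $q=1$ the right side is useless when $t>0$. The freedom to take $t>0$ replaces the spectral gap of Reference [8].

## 3 Models with integrable potentials

We consider $v=v_1+v_2$, where

- $v_1\ge0$ is integrable. For $D=1$ we also allow a contact potential of strength $g\geq0$, with $\|v_1\|_1=g$.
- $v_2$ is continuous, decays as $O(|x|^{-D-1})$, and has Fourier transform $\hat v_2\ge0$. It may be partly attractive.

We define

$$\delta=\|v_1\|_1\,\rho^{1-2/D}+\big[v_2(0)\ln(2+\rho)+\|v_2\|_1\big]\rho^{-2/D},\qquad \Delta=\delta\,\rho^{1+2/D}.\tag{11}$$

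Our first result is the following.

*For all $\rho>0$ and $T>0$,*

$$\left|\frac{\rho_0}{\rho}-\Big(1-(T/T_c)^{D/2}\Big)_+\right|\le C\delta^{\alpha},\qquad \alpha=\begin{cases}1/3,&D=1,\\ 1/2,&D\ge2.\end{cases}\tag{12}$$

To prove it we bound the free energy from both sides. Let $t_*=0$ for $T\le T_c$. For $T>T_c$ let $t_*<0$ solve $T^{D/2}P'(t_*)=\rho$. We put $r_*=P'(t_*)$ and

$$\mathcal F(\beta)=\max_{t\le0}\big[t\rho-T^{D/2}P(t)\big]=T^{D/2}\big[t_*r_*-P(t_*)\big].\tag{13}$$

We write $W=W_1+W_2$ according to the two parts of $v$. Then $W_1\geq0$, and the usual bound for potentials of positive type is

$$W_2=\frac1{2V}\sum_p\hat v_2(p)\Big|\sum_je^{ip\cdot x_j}\Big|^2-\frac N2v_{2,L}(0)\ \ge\ \frac{\hat v_2(0)N^2}{2V}-\frac N2v_{2,L}(0).$$

Here $V^{-1}\sum_p\hat v_2(p)=v_{2,L}(0)\to v_2(0)$. With $e_{\rm mf}=\hat v_2(0)\rho^2/2$ we obtain

$$W/V\ge e_{\rm mf}-C\Delta-o(1).\tag{14}$$

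For the upper bound fix $s<t_*$. Choose the occupation numbers of the modes $k\ne0$ independently, with weights $\exp(sn_k-\beta|k|^2\{n_k\})$, and call their means $\bar n_k$. By Equation (6), $N'/V$ has variance $O(1/V)$ and its mean tends to $T^{D/2}P'(s)<\rho$. The event $N'\le N$ therefore has probability $p_L\to1$.

We condition on this event and put the other $N-N'$ particles in the mode $k=0$, all in the first species. This defines a diagonal $N$-particle trial state, for which

$$\beta\langle K\rangle-S=s\langle N'\rangle-\sum_{k\neq0}\ln f(\beta|k|^2,s)-\ln p_L=VT^{D/2}\big[sP'(s)-P(s)\big]+o(V).\tag{15}$$

In an eigenstate of all the occupation numbers the interaction energy is

$$\frac{\hat v(0)}{2V}N(N-1)+\frac1{2V}\sum_i\sum_{k\ne k'}\hat v(k-k')N_{i,k}N_{i,k'}.\tag{16}$$

The contribution of $v_1$ is at most $\|v_1\|_1N^2/V$. For $v_2$ the first term is $Ve_{\rm mf}+o(V)$.

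To estimate the second term for $v_2$ we use

$$\bar n_k\le C\big[\ln(2+\rho)+\ln_+(1/|k|)\big].\tag{17}$$

For $s\le-\ln2\nu$ this follows from (5). Otherwise $T^{D/2}\le\rho/P'(t_*)\le C\rho$, and it follows from (4). Since $0\le\hat v_2\le\|v_2\|_1$, Equation (17) gives

$$\Omega\equiv\sup_{k'}\frac1V\sum_{k\ne0}\hat v_2(k-k')\bar n_k\le C\big[v_{2,L}(0)\ln(2+\rho)+\|v_2\|_1\big].$$

The second term of (16) is nonnegative for $v_2$, so the conditioning increases its mean by at most a factor $1/p_L$. The pairs with one zero momentum contribute at most $N\Omega/p_L$. By independence, the other pairs contribute at most $N\Omega/2p_L$ for large $L$. Thus $\langle W\rangle/V\le e_{\rm mf}+C\Delta+o(1)$ in the trial state. Using Equation (15) and letting $s\uparrow t_*$, we find

$$\limsup\ \beta\,(F/V-e_{\rm mf})\le\mathcal F(\beta)+C\beta\Delta.\tag{18}$$

We now return to the Gibbs state and put $r=(\rho-\rho_0)T^{-D/2}$. Equations (6), (10), (14) and (18) give, for every real $t$,

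$$tr-P(t)\le t_*r_*-P(t_*)+\eta,\qquad \eta=C\Delta\,T^{-1-D/2}.\tag{19}$$

Notice that $t_*(r-r_*)\ge0$, because $t_*<0$ implies $r\le\rho T^{-D/2}=r_*$. Take $t=t_*+h$ with $|h|\le1$. By Equation (8), $P''\le Cr_*$ on this interval, and Taylor's formula yields

$$h(r-r_*)\le\eta+Cr_*h^2.$$

Choosing the sign of $h$ suitably and $|h|=\min(1,\sqrt{\eta/r_*})$, or $h\to0$ if $\eta=0$, we obtain

$$|r-r_*|\le C\big(\sqrt{r_*\eta}+\eta\big).\tag{20}$$

The left side of Equation (12) equals $T^{D/2}|r-r_*|/\rho$. It never exceeds one, so we may assume $\delta\le1$. There are three cases.

1. For $T\ge T_c$ we have $T^{D/2}r_*=\rho$ and $\eta/r_*=C\Delta/\rho T\le C\delta$. Equation (20) gives the bound $C\sqrt\delta$.

2. For $T\le T_c$ and $\eta\le1$, Equation (20) gives $|r-r_*|\le C\eta^{\gamma}$ with $\gamma=\alpha$.

3. For $T\le T_c$ and $\eta>1$, we take $t=\eta^{2/(D+2)}$ in Equation (19) and use (7). This gives $r\le C\eta^\gamma$ with $\gamma=D/(D+2)$. Since $r_*=P'(0)$ is a constant, $|r-r_*|\le C\eta^\gamma$ as well.

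In the last two cases $\alpha\le\gamma\le D/(D+2)$, and therefore

$$\frac{T^{D/2}\eta^\gamma}{\rho}=C\delta^\gamma\Big(\frac T{T_c}\Big)^{\frac D2-\gamma\frac{D+2}2}\le C\delta^\alpha .$$

This completes the proof of Equation (12).

In particular, there is BEC for every $T<(1-C\delta^\alpha)T_c$. The parameter $\delta$ tends to zero in each of the following situations:

- in any dimension and at any density, when the coupling is weak;
- for $D=1$ and any of our potentials, when $\rho\to\infty$;
- in any dimension and for any potential of positive type ($v_1=0$), when $\rho\to\infty$;
- for $D\ge3$ and any integrable repulsion ($v_2=0$), when $\rho\to0$.

The last three require no smallness of the potential. Since $T_c\propto\rho^{2/D}$, the second and third give BEC at any prescribed temperature.

We turn to the internal energy. Equation (10) with $t=t_*$, together with (14) and $t_*(r-r_*)\geq0$, gives the lower bound that matches Equation (18). Hence

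$$\limsup\big|\beta(F/V-e_{\rm mf})-\mathcal F(\beta)\big|\le C\beta\Delta.\tag{21}$$

The derivative of Equation (13) is

$$\mathcal U(T)=\frac{d\mathcal F}{d\beta}=\frac D2\,T^{1+D/2}P(t_*).$$

The ratio $\mathcal U/\rho T_c$ depends only on $T/T_c$. It is continuous, and it is smooth up to $T_c$ from either side.

Let $\delta\le1$ and $T_c/2\le T\le2T_c$. The function $\beta(F/V-e_{\rm mf})$ is concave in $\beta$. Its derivative $U/V-e_{\rm mf}$ therefore lies between its difference quotients with steps $\pm h\beta$, for $0<h\le1/2$. By Equation (21), in the limit these quotients differ from $\mathcal U(T)$ by at most $C\rho T_c(h+\delta/h)$. The choice $h=\sqrt\delta/2$, or $h\to0$ if $\delta=0$, gives

$$\limsup\big|U/V-e_{\rm mf}-\mathcal U(T)\big|\le C\rho T_c\sqrt\delta.\tag{22}$$

Below $T_c$ the quantity $t_*$ is constant, while above it $dt_*/dT=-(D/2T)P'(t_*)/P''(t_*)$. Thus $\rho^{-1}d\mathcal U/dT$ drops at $T_c$ by $D^2P'(0)/4P''(0)$, which is the gap found in Reference [3].

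Let $c_-$ and $c_+$ be the averages of the heat capacity $C_V/N$ of the interacting gas over the intervals $[(1-\epsilon)T_c,T_c]$ and $[T_c,(1+\epsilon)T_c]$. They are difference quotients of $U/N$, in which $e_{\rm mf}$ cancels. Equation (22) then proves our second result.

*For $\delta\le1$ and $0<\epsilon\le1/2$,*

$$\limsup\left|c_--c_+-\frac{D^2}4\,\frac{P'(0)}{P''(0)}\right|\le C\Big(\epsilon+\frac{\sqrt\delta}{\epsilon}\Big).\tag{23}$$

The full gap is therefore present at every temperature resolution $\sqrt\delta\ll\epsilon\ll1$.

## 4 Models with a hard core

The trial state of Section 3 has infinite energy for a hard core. In two dimensions it is also inadequate for a strong repulsion, since the first term of $\delta$ does not depend on the density. We now cover both cases.

The function $P(t)/t$ diverges as $t\downarrow0$ and as $t\to\infty$. Let $r_1$ be its minimum on $t>0$, attained at $t_1$, and put $T_1=(\rho/r_1)^{2/D}$. The ratio $T_1/T_c$ lies in $(0,1)$ and depends only on $q,\nu,D$. Our third result is the following.

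*Let $D\ge2$, and let $v$ be measurable, take values in $[0,\infty]$, and vanish for $|x|>a$. There is a function $\omega$, depending only on $q,\nu,D$ and tending to zero at the origin, such that for all $T>0$*

$$\frac{\rho_0}\rho\ge1-(T/T_1)^{D/2}-\omega(\rho a^D)\tag{24}$$

*whenever $\rho a^D$ is sufficiently small.*

Let $E_N$ be the ground state energy and $\mathcal E=\limsup E_N/V$. Since $F\le E_N$ and $W\ge0$, Equation (10) gives

$$tr\le P(t)+\eta,\qquad \eta=\mathcal E\,T^{-1-D/2},$$

with $r$ as before. We take $t=t_1$ if $\eta\le1$. If $\eta>1$ we take $t=\eta^{2/(D+2)}$ and use Equation (7). In both cases $r\le r_1+C\eta^{D/(D+2)}$, that is,

$$\rho-\rho_0\le r_1T^{D/2}+C\,\mathcal E^{D/(D+2)}.\tag{25}$$

By scaling we may set $a=1$. It remains to prove that $\mathcal E=o(\rho^{1+2/D})$ as $\rho\to0$, uniformly in $v$.

We use a Jastrow state [10]. The difficulty is that $K$ grows exponentially with the occupation numbers, so their whole distribution must be controlled in every mode.

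Fix a smooth radial function $u$ with $0\le u\le1$, such that $u=0$ for $|x|\le1$ and $u=1$ for $|x|\ge b$. Constants may now depend on $u$. For a configuration $X$ on the torus, $L>2b$, let $J(X)$ be the product of $u(x_j-x_l)$ over its pairs. We define a vector $\Psi$ in the Fock space of the first species by

$$\Psi_n(X)=\frac{z^{n/2}}{\sqrt{n!}}\,J(X),\qquad z=2\rho.\tag{26}$$

Only finitely many components are nonzero, and $\Psi$ has zero interaction energy. Until Equation (34), averages and probabilities refer to $\Psi/\|\Psi\|$. The field operator acts as

$$\phi(x)\Psi=\sqrt z\,\chi_x\Psi,\qquad \chi_x=\prod_ju(x-x_j).\tag{27}$$

It follows that the one-point density is $z\langle\chi_x^2\rangle\le z$ and that the two-point density is at most $z^2$. In particular, the probability of finding a particle within distance $b$ of a given point is at most $Cz$.

The particle number $\mathcal N$ thus satisfies $\langle\mathcal N\rangle\ge zV(1-Cz)$ and $\langle\mathcal N^2\rangle\le zV+z^2V^2$. By Chebyshev's inequality, $\mathcal N\ge N$ has probability at least $1/2$ for small $z$ and large $L$.

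Moreover, $E_n$ increases with $n$. Indeed, tracing out one particle leaves a bosonic state and cannot increase $\langle W\rangle$ or any $\langle\{n_k\}\rangle$. Consequently

$$E_N\le2\langle K\rangle.\tag{28}$$

Equation (27), Parseval's identity and $|\nabla\chi_x|\le\sum_j|\nabla u(x-x_j)|$ give

$$\sum_k|k|^2\langle n_k\rangle=z\int\langle|\nabla\chi_x|^2\rangle\,dx\le V\Big(z^2\int|\nabla u|^2+Cz^3\Big).\tag{29}$$

The particles are at mutual distances at least one, so only boundedly many lie within distance $b$ of $x$. Each derivative of $\chi_x$ is therefore bounded, and it vanishes if there is no such particle. Hence $\sum_k|k|^{2j}\langle n_k\rangle\le C_jz^2V$ for every $j\ge1$. The Cauchy-Schwarz inequality with the weight $(1+|k|^2)^{D}$ yields

$$\sum_k|k|^2\langle n_k\rangle^{1/2}\le CzV.\tag{30}$$

Next we fix $k\ne0$, write $\phi_k=\phi_{1,k}$, and estimate the factorial moments $\mu_m=\langle\phi_k^{\dagger m}\phi_k^m\rangle$. The vectors $\phi_k^m\Psi$ have different total momenta, so they are orthogonal. For $s\geq0$ we have

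$$G(s)\equiv\sum_m\frac{\mu_m s^{2m}}{(m!)^2}=\frac{\|e^{s\phi_k}\Psi\|^2}{\|\Psi\|^2}=\frac{Z(z,w,w)}{Z(z,0,0)},\qquad w=s\sqrt{z/V},$$

where

$$Z(z,w,w')=\sum_{n,m,m'}\frac{z^nw^mw'^{m'}}{n!\,m!\,m'!}\int e^{-ik\cdot(\sum y-\sum y')}J(X\cup Y)\,J(X\cup Y')\,dX\,dY\,dY'.$$

The configurations $X,Y,Y'$ contain $n,m,m'$ points.

This is the partition function of a classical gas of three species, with activities $z$, $we^{-ik\cdot y}$ and $w'e^{ik\cdot y'}$. Its pair Boltzmann factors are $u^2$, $u$ or $1$.

We apply the convergence theorem for the cluster expansion, Theorem 1 of Reference [11], in the following special case. Suppose that a gas has a finite complex activity measure $\sigma$ and symmetric Boltzmann factors $1+\zeta$, with

$$|1+\zeta|\le1,\qquad \sup_A\int|\zeta(A,A')|\,d|\sigma|(A')\le1/e.$$

Then the cluster series for $\ln Z$ converges absolutely, and $|\ln Z|$ is at most $e$ times the total variation of $\sigma$.

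Choose $R$ so that $3eR$ times the volume of a ball of radius $b$ equals one. On the polydisc $|z|,|w|,|w'|<R$ the function

$$\Theta=\ln Z(z,w,w')-\ln Z(z,0,0)$$

is then holomorphic and bounded by $6eRV$, uniformly in $k$ and $L$.

Translating all the points shows that only the terms with $m=m'$ contribute to $Z$. Thus $\Theta=0$ if $w=0$ or $w'=0$. At $z=0$ the integrals over $Y$ and $Y'$ factorize, and by translation each vanishes unless its configuration is empty. Thus $\Theta=0$ there also. Schwarz's lemma in each of the three variables gives $|\Theta|\le CV|zww'|$. For $z<R$ we conclude that

$$G(s)\le e^{Cz^2s^2}\qquad\text{if } s^2<R^2V/z.\tag{31}$$

For larger $s$ we have $w\ge R$. Since $0\le J(X\cup Y)\le J(X)$, we then find

$$G(s)\le e^{2wV}\le e^{2zs^2/R}.$$

Hence, for small $z$, the bound $G(s)\le e^{Bzs^2}$ holds for all $s$, with a constant $B$.

All the coefficients of $G$ are nonnegative. Taking $s^2=m/Bz$ gives $\mu_m\le m!\,(eBz)^m$. Taking $s=1/z$ in Equation (31), which is allowed for large $V$, gives $\mu_2\le Cz^4$. Since $\mu_m/m!=\langle\binom{n_k}{m}\rangle$, we obtain, uniformly in $k\ne0$,

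$${\rm Prob}(n_k\ge m)\le(Cz)^m,\qquad {\rm Prob}(n_k\ge2)\le Cz^4.\tag{32}$$

The difference $\{n_k\}-n_k$ vanishes for $n_k\le1$. For small $z$, Equation (32) implies

$$\big\langle(\{n_k\}-n_k)^2\big\rangle\le\sum_{m\ge2}\{m\}^2\,{\rm Prob}(n_k\ge m)\le Cz^3.$$

By the Cauchy-Schwarz inequality and ${\rm Prob}(n_k\geq1)\le\langle n_k\rangle$,

$$\langle\{n_k\}-n_k\rangle\le Cz^{3/2}\langle n_k\rangle^{1/2}.\tag{33}$$

Combining Equations (28), (29), (30) and (33), we arrive at

$$\mathcal E\le8\rho^2\int|\nabla u|^2+C\rho^{5/2}\tag{34}$$

for all sufficiently small $\rho$.

For $D\ge3$ the right side is $o(\rho^{1+2/D})$. For $D=2$ we take $u$ to be a fixed smooth step function of $\ln|x|/\ln b$, so that $\int|\nabla u|^2=O(1/\ln b)$. Letting first $\rho\to0$ and then $b\to\infty$ gives $\mathcal E=o(\rho^2)$. With Equation (25), this proves Equation (24).

The condensate in both classes of models is confined to $k=0$. In the Gibbs state, our upper bounds on $F$ and lower bounds on $W$ give $\beta\langle K\rangle-S\le O(V)$. Equation (10), at inverse temperature $\beta/2$ and $t=0$, then gives $\langle K\rangle=O(V)$. Jensen's inequality implies $|k|^2\{\langle n_k\rangle\}\le O(V)$, and therefore $\langle n_k\rangle=O(\ln V)$ uniformly in $k\ne0$.

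## 5 Conclusions

The condensation that $SU_q(\nu)$ symmetry produces in one and two dimensions is not a peculiarity of an exactly solvable model. It persists in the thermodynamic limit under a fixed pair potential. In one dimension this is so for every integrable repulsion at high density. In two dimensions it is so for potentials of positive type at high density, and for every repulsion of finite range, including hard discs, at low density. When $\delta$ is small, the condensate fraction and the gap in the averaged heat capacity are close to those of the free model.

There is no conflict with Hohenberg's argument, which uses the sum rule of the ordinary kinetic energy and does not apply to $K$. The mechanism is the one expressed by Equation (25): removing a density $\rho'$ from the condensate costs an energy density of order $\rho'^{\,1+2/D}$, as in a Fermi gas, although the one-particle spectrum is gapless.

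Two questions remain open. At fixed nonzero interaction, Equations (12) and (23) do not show that $\rho_0$ vanishes exactly at high temperature, or that the heat capacity is strictly discontinuous. For hard cores we have reached the temperature $T_1$, a fixed fraction of $T_c$, rather than $T_c$ itself.
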